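\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\br}[1]{\lfloor #1\rfloor}
\newcommand{\red}{\overset{*}{\rightarrow}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Red}{\mathrm{Red}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Rota-Baxter type operators and double products]{Rota-Baxter type operators, double products and Gr\"obner-Shirshov bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

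\begin{abstract}
Gao, Guo, Sit and Zheng characterized Rota-Baxter type operators by convergent rewriting systems and by Gr\"obner-Shirshov bases. We give a short proof of their theorem, valid over every commutative ring. It uses neither Newman's lemma nor the Composition-Diamond lemma, and it does not classify the relative positions of subwords. Instead, the free operated algebra acts on the unitalized double algebra of its quotient, and this action recovers the coefficient of each Rota-Baxter word. The characterization by rewriting systems is obtained without a monomial order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rota~\cite{Ro} asked for a classification of the identities that a linear operator $P$ on an associative algebra can satisfy. Several of the best known examples have the shape
\[
P(x)P(y)=P(B(x,y)),
\]
with the following choices of $B$:
\begin{align*}
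&\text{Average operator} && B(x,y)=xP(y),\\
&\text{Rota-Baxter operator of weight }\lambda && B(x,y)=xP(y)+P(x)y+\lambda xy,\\
&\text{Nijenhuis operator} && B(x,y)=xP(y)+P(x)y-P(xy),\\
&\text{TD operator} && B(x,y)=xP(y)+P(x)y-xP(1)y.
\end{align*}
These are instances of the \textbf{Rota-Baxter type operators} of~\cite{GSZ,GGSZ}. Gao, Guo, Sit and Zheng~\cite[Theorems 3.12 and 4.9]{GGSZ} proved that, given a compatible monomial order, three properties of such an identity are equivalent: the associator $B(B(u,v),w)-B(u,B(v,w))$ always rewrites to zero; the rewriting system of the identity is convergent; the instances of the identity form a Gr\"obner-Shirshov basis. They deduced that the Rota-Baxter words are a basis of the corresponding free algebra.

Their proof compares the different ways of rewriting one word. It develops a theory of linear rewriting, applies Newman's lemma, and treats separated, nested and intersecting subwords in turn, following the classification in~\cite{ZG}. It then computes the compositions and invokes the Composition-Diamond lemma of Bokut, Chen and Qiu~\cite{BCQ}, whose own proof passes through the same three cases.

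Later work has widened this framework. Gao and Guo~\cite{GG} related convergence to Gr\"obner-Shirshov bases for general operator identities over a field, and gave a criterion that covers those of Rota-Baxter type; see also~\cite{GGZ,QQWZ}. Liu and Malbos~\cite{LM} allow termination orders that are not monomial orders, and obtain confluence from a critical branching lemma. For the Rota-Baxter identity itself there is also the operadic Gr\"obner basis of Dotsenko and Khoroshkin~\cite{DK}. These treatments all rest on some form of the diamond lemma~\cite{Be}. The earlier method of Ebrahimi-Fard and Guo~\cite{EG1,EG2} defines a product of Rota-Baxter words recursively, for one given identity, and verifies its associativity by induction.

We take a different route. Let $A$ be the free algebra for the identity, given simply as a quotient, and consider its \textbf{double product} $a\circ b=B(a,b)$. We show that each of the three properties is equivalent to the associativity of $\circ$. The reason is that, when $\circ$ is associative, sending a run of adjacent factors $P(u_1)\cdots P(u_k)$ to $u_1\circ\cdots\circ u_k$ respects the defining relations. This removes one layer of operators. Repeating it reads off the coefficient of any Rota-Baxter word, so these words are linearly independent in $A$. No order and no termination hypothesis enter this step.

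The ingredients have their own history. The double product is classical~\cite{STS}, and its associativity for Rota-Baxter type operators is proved in~\cite[Proposition 2.36]{GGSZ}. The use of an action to separate normal forms goes back to van der Waerden~\cite{vdW}. Our factorization of words is the usual one for free products of algebras, and it underlies the constructions in~\cite{EG1,EG2}. What we have not seen elsewhere is the idea of building the action from the quotient $A$ itself, before anything is known about a basis of $A$.

Section~\ref{sec:back} fixes the notation and defines the action. Section~\ref{sec:conv} proves the linear independence and the characterization by rewriting systems. It needs no monomial order, which answers a question raised at the start of~\cite[Section 3]{GGSZ}. Section~\ref{sec:gs} completes the proof of the main theorem (Theorem~\ref{thm:main}) and describes the free algebras. No outside result is used in these proofs. Section~\ref{sec:app}, on which the main theorem does not depend, recovers the application in~\cite{GGSZ} to the fourteen identities listed in~\cite{GSZ}.

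\medskip
\noindent\textbf{Convention.} The base ring $\bfk$ is any commutative ring with identity. Algebras are unital and associative, but the double product is not assumed to be either.

\section{Rota-Baxter type operators and the double product}
\label{sec:back}

We first collect the definitions from~\cite{GGSZ} that the statements require, and then introduce the module on which all the proofs are based.

\subsection{Operated algebras and rewriting}

An \textbf{operated algebra} is an algebra with a linear operator. Fix a set $Z$. A \textbf{word} is a finite string of letters from $Z$ and properly matched symbols $\lfloor$ and $\rfloor$. The set $\frakM=\frakM(Z)$ of words is the free monoid on $Z\sqcup\br{\frakM}$; its identity is the empty word $1$. The \textbf{breadth} $|u|$ of a word is its number of factors from $Z\sqcup\br{\frakM}$. The monoid algebra $F=\bfk\frakM$, with the linear operator $f\mapsto\br{f}$, is the free operated algebra on $Z$~\cite{Gu}. The \textbf{words of} $f\in F$ are those with nonzero coefficient in $f$.

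A \textbf{$\star$-word} is a word $q$ on $Z\sqcup\{\star\}$ containing $\star$ exactly once. For $f\in F$, let $q|_f$ be the result of substituting $f$ for $\star$ and expanding linearly.

From now on, $B(x,y)\in\bfk\frakM(\{x,y\})$ is \textbf{totally linear}: each of its words contains $x$ once and $y$ once. Thus $B$ defines a bilinear operation on every operated algebra. Put
\begin{gather*}
\phi(x,y):=\br{x}\br{y}-\br{B(x,y)},\qquad S:=\{\phi(u,v)\mid u,v\in\frakM\},\\
\Delta(u,v,w):=B(B(u,v),w)-B(u,B(v,w)).
\end{gather*}
A \textbf{$\phi$-algebra} is an operated algebra on which $\phi$ vanishes identically. Let $I$ be the span of all $q|_s$, with $q$ a $\star$-word and $s\in S$. This is the smallest ideal that contains $S$ and is stable under $\br{\ }$. By bilinearity, $A:=F/I$ is the free $\phi$-algebra on $Z$. We write $\tilde f$ for the class of $f$ in $A$.

\begin{defn}
The \textbf{rewriting system} $\Pi_\phi(Z)$ consists of the steps
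\[
f\rightarrow f-c\,q|_{\phi(u,v)},
\]
where $u,v\in\frakM$ and $c\neq0$ is the coefficient of $q|_{\br{u}\br{v}}$ in $f$. If $g$ is reached from $f$ in zero or more steps, we write $f\red g$ and call $g$ a \textbf{reduct} of $f$. A \textbf{Rota-Baxter word} is a word not of the form $q|_{\br{u}\br{v}}$, and $\frakR$ is the set of these words. The system is
\begin{enumerate}
\item \textbf{normalizing} if every element has a reduct in $\bfk\frakR$;
\item \textbf{terminating} if it has no infinite chain of steps;
\item \textbf{confluent} if any two reducts of an element have a common reduct;
\item \textbf{convergent} if it is terminating and confluent.
\end{enumerate}
\end{defn}

The elements admitting no step are those of $\bfk\frakR$, so a terminating system is normalizing. Clearly
\begin{equation}\label{eq:cong}
f\red g\quad\Longrightarrow\quad f-g\in I.
\end{equation}

\begin{defn}
The identity $\phi$ is of \textbf{Rota-Baxter type} if $B$ is a linear combination of Rota-Baxter words and, for every set $Z$, the system $\Pi_\phi(Z)$ is terminating and $\Delta(u,v,w)\red0$ for all $u,v,w\in\frakM(Z)$.
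\end{defn}

\subsection{The action on the double algebra}

The \textbf{double product} on $A$ is $a\circ b:=B(a,b)$. It is associative exactly when $\Delta(u,v,w)\in I$ for all words $u,v,w$. Whether or not this holds, adjoin a new two-sided identity $\vep$ for $\circ$, and put
\[
D:=\bfk\vep\oplus A.
\]
As an algebra, $F$ is free on $Z\sqcup\br{\frakM}$. Hence $D$ is a left $F$-module under the rules
\[
z\cdot d:=0,\qquad \br{u}\cdot d:=\tilde u\circ d\qquad(z\in Z,\ u\in\frakM,\ d\in D).
\]
By linearity, $\br{f}\cdot d=\tilde f\circ d$ for all $f\in F$. In particular,
\begin{equation}\label{eq:act}
\phi(u,v)\cdot d=\tilde u\circ(\tilde v\circ d)-(\tilde u\circ\tilde v)\circ d,
\qquad\text{and so}\qquad \phi(u,v)\cdot\vep=0.
\end{equation}

\begin{lemma}\label{lem:act}
Let $q$ be a $\star$-word and let $s\in S$. If $\star$ lies inside a bracket of $q$, or if $\circ$ is associative, then $q|_s$ acts as zero on $D$.
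\end{lemma}

\begin{proof}
If $\star$ lies inside a bracket, then $q|_s$ has a factor $\br{f}$ with $f\in I$, and this factor acts as zero. Otherwise $q|_s$ has the factor $s$, which acts as zero by Eq.~\eqref{eq:act} when $\circ$ is associative.
\end{proof}

\section{The double product and convergent rewriting systems}
\label{sec:conv}

In this section we use the module $D$ to separate the Rota-Baxter words, and deduce the criterion for confluence.

Call a word $\br{u_1}\cdots\br{u_k}$, with $k\geq0$, a \textbf{block}. Cutting a word at the letters of $Z$ that lie outside all brackets writes it uniquely as
\[
b_0z_1b_1\cdots z_nb_n\qquad(n\geq0,\ z_i\in Z,\ b_i\text{ blocks}).
\]
We call $(z_1,\dots,z_n)$ its \textbf{spine}. The word belongs to $\frakR$ exactly when every $b_i$ belongs to $\{1\}\cup\br{\frakR}$.

\begin{prop}\label{pp:indep}
If $\circ$ is associative, then $\bfk\frakR\cap I=0$.
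\end{prop}

\begin{proof}
It suffices to find, for each $r\in\frakR$, a linear form $\ell_r\colon F\to\bfk$ such that
\[
\ell_r(I)=0\qquad\text{and}\qquad\ell_r(r')=\delta_{r,r'}\quad\text{for all }r'\in\frakR.
\]
We use induction on the length of the string $r$. Cut $r$ into blocks as $r=r_0z_1r_1\cdots z_nr_n$, and define linear forms $\mu_0,\dots,\mu_n$ on $D$ by
\[
\mu_i(c\vep+\tilde f):=
\begin{cases}
c&\text{if }r_i=1,\\
\ell_t(f)&\text{if }r_i=\br{t}.
\end{cases}
\]
In the second case $t\in\frakR$ is shorter than $r$, so $\ell_t$ is available and vanishes on $I$. Since $1\cdot\vep=\vep$ and $\br{u}\cdot\vep=\tilde u$, we have $\mu_i(b\cdot\vep)=\delta_{r_i,b}$ for all $b\in\{1\}\cup\br{\frakR}$. For arbitrary blocks $b_0,\dots,b_n$, set
\begin{equation}\label{eq:form}
\ell_r(b_0z_1b_1\cdots z_nb_n):=\prod_{i=0}^n\mu_i(b_i\cdot\vep),
\end{equation}
and let $\ell_r$ vanish on words with any other spine. Then $\ell_r(r')=\delta_{r,r'}$ for $r'\in\frakR$.

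It remains to show that $\ell_r(q|_s)=0$ for every $\star$-word $q$ and every $s\in S$. Cut $q$ at the letters of $Z$ outside all brackets, say $q=q_0y_1q_1\cdots y_kq_k$, and let $q_j$ be the piece containing $\star$. The words of $s$ are blocks, so $q_j|_s$ is a linear combination of blocks. The words of $q|_s$ therefore all have the spine $(y_1,\dots,y_k)$ and differ only in the block at position $j$. If this is not the spine of $r$, we are done. If it is, Eq.~\eqref{eq:form} shows that $\ell_r(q|_s)$ is a multiple of $\mu_j(q_j|_s\cdot\vep)$, which is zero by Lemma~\ref{lem:act}.
\end{proof}

\begin{theorem}\label{thm:conf}
Suppose that $\Pi_\phi(Z)$ is normalizing. Then the statements below are equivalent.
\begin{enumerate}
\item\label{it:red} $\Delta(u,v,w)\red0$ for all $u,v,w\in\frakM$.
\item\label{it:ass} The double product on $A$ is associative.
\item\label{it:sum} $F=\bfk\frakR\oplus I$.
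\item\label{it:con} $\Pi_\phi(Z)$ is confluent.
\end{enumerate}
When they hold, $f\red0$ for every $f\in I$.
\end{theorem}

\begin{proof}
(\ref{it:ass}) $\Rightarrow$ (\ref{it:sum}). Normalization and Eq.~\eqref{eq:cong} give $F=\bfk\frakR+I$. The sum is direct by Proposition~\ref{pp:indep}.

\smallskip\noindent
(\ref{it:sum}) $\Rightarrow$ (\ref{it:con}). Two reducts of $f$ can be reduced further to elements of $\bfk\frakR$. These are both congruent to $f$ modulo $I$, so they are equal.

\smallskip\noindent
(\ref{it:con}) $\Rightarrow$ (\ref{it:ass}). For words $u,v,w$ we have
\begin{align*}
\br{u}\br{v}\br{w}&\rightarrow\br{B(u,v)}\br{w}\red\br{B(B(u,v),w)},\\
\br{u}\br{v}\br{w}&\rightarrow\br{u}\br{B(v,w)}\red\br{B(u,B(v,w))}.
\end{align*}
Here the words of breadth two are rewritten one at a time. Each step produces only words of breadth one, so it does not disturb the remaining words of breadth two. By confluence, the two right-hand sides have a common reduct. Every reduct of an element $\br{f}$ has the form $\br{g}$ with $f\red g$, and $\br{\ }$ is injective on $F$. Hence $B(B(u,v),w)$ and $B(u,B(v,w))$ have a common reduct, and $\Delta(u,v,w)\in I$ by Eq.~\eqref{eq:cong}.

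\smallskip\noindent
(\ref{it:red}) $\Leftrightarrow$ (\ref{it:ass}). The forward implication is Eq.~\eqref{eq:cong}. Conversely, assume (\ref{it:ass}), and hence (\ref{it:sum}). Every $f\in I$ has a reduct in $\bfk\frakR\cap I=0$. This proves the last assertion, and $f=\Delta(u,v,w)$ gives (\ref{it:red}).
\end{proof}

The equivalence of (\ref{it:red}) and (\ref{it:con}) yields \cite[Corollary 3.13]{GGSZ} without its hypothesis on monomial orders.

\begin{coro}
Let $B$ be totally linear and a linear combination of Rota-Baxter words. Then $\phi$ is of Rota-Baxter type if and only if $\Pi_\phi(Z)$ is convergent for every set $Z$.\qed
\end{coro}

\section{The double product and Gr\"obner-Shirshov bases}
\label{sec:gs}

We now bring in a monomial order. The main theorem is proved in Section~\ref{ss:main}, and the free $\phi$-algebra is described in Section~\ref{ss:free}.

\subsection{The main theorem}
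\label{ss:main}

A \textbf{monomial order} is a well order on $\frakM$ such that $u<v$ implies $q|_u<q|_v$ for every $\star$-word $q$. It satisfies $1\leq p$ for all words $p$, since otherwise $1>p>p^2>\cdots$. The largest word of $f\neq0$ is denoted by $\bar f$. The order is \textbf{compatible} with $\phi$ if, for all $u,v\in\frakM$, every word of $\br{B(u,v)}$ is smaller than $\br{u}\br{v}$. In that case $\phi(u,v)$ is monic with largest word $\br{u}\br{v}$, and each rewriting step replaces a word by a combination of smaller ones.

\begin{defn}[\cite{BCQ}]\label{de:gs}
Fix a compatible monomial order. A \textbf{composition} of $f,g\in S$ \textbf{at the word} $m$ is an element of one of the forms
\begin{enumerate}
\item $ft-pg$, where $p,t\in\frakM$, $m=\bar ft=p\bar g$ and $\max\{|\bar f|,|\bar g|\}<|m|<|\bar f|+|\bar g|$;
\item $f-q|_g$, where $q$ is a $\star$-word and $m=\bar f=q|_{\bar g}$.
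\end{enumerate}
An element is \textbf{trivial modulo $(S,m)$} if it is a linear combination of elements $q|_s$ with $s\in S$ and $q|_{\bar s}<m$. The set $S$ is a \textbf{Gr\"obner-Shirshov basis} if, for every $m$, each composition at $m$ is trivial modulo $(S,m)$.
\end{defn}

As in~\cite{BCQ}, the case $f=g$ is allowed. The wording of~\cite[Definitions 4.1 and 4.3]{GGSZ} omits it, but the Composition-Diamond lemma used there requires it, and the theorem is false without it (Remark~\ref{rk:self}).

The next lemma is~\cite[Theorem 3.10]{GGSZ}, an instance of the multiset argument of~\cite{DM}. We include the proof.

\begin{lemma}\label{lem:term}
If $\frakM$ has a monomial order compatible with $\phi$, then $\Pi_\phi(Z)$ is terminating.
\end{lemma}

\begin{proof}
Otherwise, choose an infinite chain $f_0\to f_1\to\cdots$ with $m=\bar f_0$ least. No word of any $f_i$ exceeds $m$, so only a step that rewrites $m$ can change the coefficient of $m$. If there is such a step, keep only the part of the chain after it. If there is none, delete the term in $m$ from every $f_i$. Either way we obtain an infinite chain whose words are all smaller than $m$, a contradiction.
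\end{proof}

\begin{theorem}\label{thm:main}
Let $\bfk$ be a commutative ring, $Z$ a set, and $\phi=\br{x}\br{y}-\br{B(x,y)}$ with $B$ totally linear. Let $\leq$ be a monomial order on $\frakM(Z)$ compatible with $\phi$. Then the statements below are equivalent.
\begin{enumerate}
\item\label{it:m1} $B(B(u,v),w)-B(u,B(v,w))\red0$ for all $u,v,w\in\frakM(Z)$.
\item\label{it:m2} $\Pi_\phi(Z)$ is convergent.
\item\label{it:m3} $S$ is a Gr\"obner-Shirshov basis with respect to $\leq$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:term} and Theorem~\ref{thm:conf}, each of (\ref{it:m1}) and (\ref{it:m2}) is equivalent to the associativity of $\circ$.

\smallskip\noindent
(\ref{it:m2}) $\Rightarrow$ (\ref{it:m3}). A composition $h$ at $m$ lies in $I$, so $h\red0$ by Theorem~\ref{thm:conf}. All words of $h$, and hence of its reducts, are smaller than $m$. Each step therefore subtracts a multiple of some $q|_s$ with $q|_{\bar s}<m$, and $h$ is the sum of these multiples.

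\smallskip\noindent
(\ref{it:m3}) $\Rightarrow$ (\ref{it:m2}). Suppose that $\circ$ is not associative. Choose words $u,v,w$ with $\Delta(u,v,w)\notin I$ and with $m=\br{u}\br{v}\br{w}$ least. By Eq.~\eqref{eq:act}, the composition $h=\phi(u,v)\br{w}-\br{u}\phi(v,w)$ at $m$ satisfies
\[
h\cdot\vep=\tilde u\circ(\tilde v\circ\tilde w)-(\tilde u\circ\tilde v)\circ\tilde w\neq0.
\]
Since $h$ is trivial modulo $(S,m)$, there are words $a,b$ and a $\star$-word $q$ such that
\[
q|_{\br{a}\br{b}}<m\qquad\text{and}\qquad q|_{\phi(a,b)}\cdot\vep\neq0.
\]
By Lemma~\ref{lem:act}, $q=p\star t$ for some words $p,t$, and then $\phi(a,b)\cdot(t\cdot\vep)\neq0$. Letters of $Z$ act as zero and $\phi(a,b)\cdot\vep=0$, so $t=\br{t_1}\cdots\br{t_n}$ with $n\geq1$. Thus $t\cdot\vep=\tilde g_1$, where
\[
g_n:=t_n,\qquad g_i:=B(t_i,g_{i+1})\quad(1\leq i<n).
\]
Some word $c$ of $g_1$ must satisfy $\phi(a,b)\cdot\tilde c\neq0$, that is, $\Delta(a,b,c)\notin I$. By compatibility and descending induction on $i$, every word of $\br{g_i}$ is at most $\br{t_i}\cdots\br{t_n}$. Hence $\br{c}\leq t$, and
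\[
\br{a}\br{b}\br{c}\leq p\br{a}\br{b}t<m.
\]
This contradicts the choice of $m$.
\end{proof}

\subsection{The free $\phi$-algebra}
\label{ss:free}

The construction in~\cite[Theorem 4.10]{GGSZ} now follows, again without a monomial order.

\begin{coro}\label{co:free}
Let $\phi$ be of Rota-Baxter type, and let $\Red\colon F\to\bfk\frakR$ be the projection along $I$. The free $\phi$-algebra on $Z$ is $\bfk\frakR$, with the operator $\br{\ }$ and the product given on $r,r'\in\frakR$ by
\[
r\diamond r'=
\begin{cases}
p\,\br{\Red(B(u,v))}\,t&\text{if }r=p\br{u}\text{ and }r'=\br{v}t\text{ for some words }p,u,v,t,\\
rr'&\text{otherwise.}
\end{cases}
\]
\end{coro}

\begin{proof}
By Theorem~\ref{thm:conf}, $f\mapsto\tilde f$ is a linear bijection $\bfk\frakR\to A$, and it commutes with the operators. The element $r\diamond r'$ is congruent to $rr'$ modulo $I$. It lies in $\bfk\frakR$, because in the first case $p$ does not end with a bracket and $t$ does not begin with one. So the bijection carries $\diamond$ to the product of $A$.
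\end{proof}

\section{Applications to the list of Guo, Sit and Zhang}
\label{sec:app}

To apply Theorem~\ref{thm:main} to a given identity, it is enough to supply a compatible order and to check that the double product is associative. We do both for the identities proposed in~\cite{GSZ}, and so recover~\cite[Theorem 5.10]{GGSZ}. Whether that list is complete is not addressed here.

\subsection{A compatible monomial order}

Let $\deg(u)$ be the number of brackets $\br{\ }$ in a word $u$. Let $\nu(u)$ be the number of unordered pairs of brackets in $u$ of which neither lies inside the other. Well order the alphabet $Z\sqcup\{\lfloor,\rfloor\}$. Compare words first by $\deg$, then by $\nu$, then by their length as strings, and finally lexicographically.

\begin{prop}\label{pp:order}
This is a monomial order. It is compatible with $\phi$ if each word of $B$ has at most one bracket.
\end{prop}

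\begin{proof}
Strings of a fixed length are well ordered lexicographically, so we have a well order. Substitution into a $\star$-word $q$ adds constants to the degree and the length, and preserves the lexicographic order of strings of equal length. Moreover,
\[
\nu(q|_u)=\nu(q)+\nu(u)+k\deg(u),
\]
where $k$ is the number of brackets of $q$ not containing $\star$. Hence the order is monomial.

Let $B_0$ be a word of $B$, and let $u,v$ be words of degrees $i,j$. If $B_0$ has no bracket, then $\br{B_0(u,v)}$ has smaller degree than $\br{u}\br{v}$. If it has one, the degrees agree and
\[
\nu(\br{B_0(u,v)})\leq\nu(u)+\nu(v)+ij+i+j=\nu(\br{u}\br{v})-1.\qedhere
\]
\end{proof}

\begin{remark}\label{rk:self}
With this order we can see why Definition~\ref{de:gs} must allow $f=g$. Take $\bfk=\mathbb{Q}$, $Z=\emptyset$ and $B=2x\br{y}$. Rewriting preserves the degree, and the only Rota-Baxter word of degree $n$ is the word $e_n$ made of $n$ nested brackets. The word $m_0=\br{1}\br{1}\br{1}$ reduces to both $8e_3$ and $4e_3$, so the system is not confluent.

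Subtracting these two reductions expresses $e_3$ as a combination of elements $q|_s$ with $q|_{\bar s}\leq m_0$. Enclose this expression in $n-3$ further brackets. Since $\nu(m_0)=3$, we find that $e_n$ is trivial modulo $(S,m)$ whenever $\deg(m)=n$ and $\nu(m)>3$. Now a composition of two \emph{distinct} elements of $S$ occurs at a word $m$ with $\nu(m)>3$, and it reduces through words smaller than $m$ to a multiple of $e_{\deg(m)}$. So all such compositions are trivial.
\end{remark}

\subsection{The fourteen identities}

Write $P$ for the operator, fix $c,\lambda\in\bfk$, and put $\theta=P(1)$ and $\gamma=\lambda-\theta$. With the labels of~\cite[Conjecture 2.37]{GGSZ}, the expressions $B(x,y)$ are
\[
\begin{array}{ll@{\qquad}ll}
\text{(a)}&xP(y), &\text{(h)}&P(x)y+x\gamma y,\\
\text{(b)}&P(x)y, &\text{(i)}&xP(y)+P(x)y+x\gamma y,\\
\text{(c)}&xP(y)+yP(x), &\text{(j)}&xP(y)+P(x)y+x\gamma y-xy\theta,\\
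\text{(d)}&P(x)y+P(y)x, &\text{(k)}&xP(y)+P(x)y+x\gamma y-P(xy),\\
\text{(e)}&xP(y)+P(x)y-P(xy), &\text{(l)}&xP(y)+P(x)y+x\gamma y-\theta xy,\\
\text{(f)}&xP(y)+P(x)y+\lambda xy, &\text{(m)}&x(c\theta+\lambda)y,\\
\text{(g)}&xP(y)+x\gamma y, &\text{(n)}&y(c\theta+\lambda)x.
\end{array}
\]

\begin{theorem}
Each of these expressions defines an identity of Rota-Baxter type. For every $Z$, the set $S$ is a Gr\"obner-Shirshov basis for the order of Proposition~\ref{pp:order}, and the free $\phi$-algebra is given by Corollary~\ref{co:free}.
\end{theorem}

\begin{proof}
Each expression is totally linear and consists of Rota-Baxter words with at most one bracket. By Proposition~\ref{pp:order}, Lemma~\ref{lem:term} and Theorems~\ref{thm:conf} and~\ref{thm:main}, it suffices to show that
\[
\alpha:=(x\circ y)\circ z-x\circ(y\circ z)
\]
vanishes for all elements $x,y,z$ of any $\phi$-algebra. We use $P(x\circ y)=P(x)P(y)$ throughout. Passing to the opposite algebra reduces (b), (d), (h), (j) to (a), (c), (g), (l) respectively. Cases (m) and (n) are immediate.

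\smallskip\noindent
\textbf{Case (c).} The product $\circ$ is commutative, so the values of $P$ commute. Hence
\[
(x\circ y)\circ z=xP(y)P(z)+yP(x)P(z)+zP(x)P(y)
\]
is symmetric in $x,y,z$, and $\alpha=0$.

\smallskip\noindent
\textbf{Cases (a) and (g).} Read $\gamma$ as $0$ in (a). Then $\alpha=xP(y)\gamma z$ in both cases. In (g), applying $P$ to $y\circ1=\lambda y$ gives $P(y)\gamma=0$.

\smallskip\noindent
\textbf{Cases (e), (f), (i), (k) and (l).} Read $\gamma$ as $0$ in (e) and as $\lambda$ in (f). Then
\[
x\circ y=xP(y)+P(x)y+x\gamma y-T(xy),
\]
where $T$ is $0$, $P$, or left multiplication by $\theta$. The values of $P$ commute with $\gamma$. This is clear in (e) and (f); in the other cases, apply $P$ to
\begin{equation}\label{eq:unit}
y\circ1=P(y)+\lambda y-T(y)=1\circ y.
\end{equation}
With $L=P(x)+x\gamma$ and $R=P(z)+\gamma z$, expansion now gives
\[
\alpha=L\,T(yz)-T(xy)R-T(E),\qquad E:=Lyz-T(xy)z-xyR+xT(yz).
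\]
This settles (f) and (i), where $T=0$.

In (e) and (k) we have $T=P$ and $P(y)\gamma=\gamma P(y)=0$ for all $y$, using Eq.~\eqref{eq:unit} in (k). Since $E=x\circ(yz)-(xy)\circ z$, we get $\alpha=P(x)P(yz)-P(xy)P(z)-P(E)=0$.

In (l) the formula becomes
\[
\alpha=(L\theta-\theta L+\theta^2x-\theta x\theta)yz=(x\gamma\theta-\theta\gamma x)yz.
\]
Applying $P$ to $1\circ1=\lambda$ gives $\theta^2=\lambda\theta$. So $\gamma\theta=\theta\gamma=0$, and $\alpha=0$.
\end{proof}

\end{document}
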